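# A short proof of sharp adaptive testing over Sobolev ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Nussbaum showed that, slightly above the separation rate, the optimal exponent of the type II error over a Sobolev ellipsoid can be attained without knowing the size of the ellipsoid. We prove this in under a page, using Kolmogorov's maximal inequality, summation by parts and one Chernoff bound. The test rejects when a partial sum of centred squared observations exceeds a fixed threshold. It has level at most $\alpha$ for every $n$, does not depend on the separation radius, and is sharp throughout the moderate deviation zone. We also prove the accompanying lower bounds, and show that the finer "strong asymptotics" cannot be attained adaptively.

## 1. The theorem and its history

Fix $\beta>0$ and $\alpha\in(0,1)$. We observe
$$
Y_j=f_j+n^{-1/2}\xi_j,\qquad j=1,2,\dots,
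$$
with $\xi_j$ i.i.d. $N(0,1)$, and test $f=0$ against
$$
\mathcal F(\rho,M)=\Big\{f:\ \sum_j f_j^2\ge\rho,\quad \sum_j j^{2\beta}f_j^2\le M\Big\}.
$$
A test $\phi$ is a measurable function of the data with values in $[0,1]$. Its worst type II error is
$$
\Psi(\phi,\rho,M)=\sup_{f\in\mathcal F(\rho,M)}E_f(1-\phi).
$$
Throughout, $\rho=\rho_n=c_n\,n^{-4\beta/(4\beta+1)}$ and
$$
A=A_n(M)=A_0M^{-1/(2\beta)}n^2\rho^{2+1/(2\beta)}=A_0M^{-1/(2\beta)}c_n^{2+1/(2\beta)},
\qquad
A_0=\frac{2(2\beta+1)}{(4\beta+1)^{1+1/(2\beta)}}.
$$
Let $\Phi$ be the standard normal distribution function, and define $z_\alpha$ by $\Phi(z_\alpha)=1-\alpha$.

### Previous results

For known $M$, Ingster [7] showed that $c_n\asymp1$ is the critical rate. Ermakov [1] showed that if $c_n\to c\in(0,\infty)$, the minimax type II error is $\Phi(z_\alpha-\sqrt{A/2})+o(1)$. In [2] he showed that its logarithm is $-(1+o(1))A/4$ in the moderate deviation zone
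$$
c_n\to\infty,\qquad \rho_n=o\big(n^{-2\beta/(2\beta+1)}\big). \tag{1}
$$
For unknown $M$, the main theorem of Ji and Nussbaum is the following.

> **Theorem** ([9, Theorem 2]). Suppose that $c_n\to\infty$ and $c_n=o(n^\kappa)$ for every $\kappa>0$. There are tests $\phi_n$, not depending on $M$, such that $E_0\phi_n\le\alpha+o(1)$ and, for every $M>0$,
> $$
> \limsup_{n\to\infty}\frac{\log\Psi(\phi_n,\rho_n,M)}{c_n^{2+1/(2\beta)}}\le-\frac{A_0M^{-1/(2\beta)}}{4}. \tag{2}
> $$

Their proof follows Golubev's plug-in method from estimation. It analyses an oracle test whose weights depend on $f$ and estimates a truncated Sobolev norm, using two tuning sequences. It then splits the sample and compares the plug-in statistic with the oracle statistic.

The journal version [10] also treats sharp adaptation to both $\beta$ and $M$, a different theorem that is not reproved here. My numbering and comparison of proofs refer to [9], as I could not consult the full text of [10]. Later work on small error probabilities treats quadratic statistics with prescribed weights (Ermakov [3]), or rates up to constants for known $M$ (Kim [11]). I know of no earlier simplification of the proof of (2).

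### What is new

Put
$$
S_k=\sum_{j=1}^k(nY_j^2-1),\qquad m=n^{2/(4\beta+1)},\qquad t=\sqrt{2m/\alpha},
$$
and define
$$
\boxed{\ \phi_n^*=\mathbf 1\Big\{\max_{1\le k\le m}S_k>t\Big\}.\ }
$$
This test depends on neither $M$ nor $\rho_n$.

**Theorem 1.** *For every $n$ we have $E_0\phi_n^*\le\alpha$. For every sequence $\rho_n$ satisfying (1) and every $M>0$, the tests $\phi_n^*$ satisfy (2).*

The hypotheses of Ji and Nussbaum imply (1), because $4\beta/(4\beta+1)>2\beta/(2\beta+1)$. So Theorem 1 contains their theorem.

The idea is that Ermakov's optimal weights are nonincreasing, whatever $M$ is. A bound on the partial sums $S_k$ therefore bounds all his statistics at once, and $M$ is needed only in the analysis. The proof uses no estimator of $M$, oracle test, sample splitting or normal approximation. It also avoids the grid of bandwidths and union bound customary in adaptive testing [8, 12].

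The ingredients are classical. The weights are from [1], and the Chernoff calculation is standard (see, for example, [3, 11]). Maxima of normalised or penalised sums of squares occur in the order selection test of Eubank and Hart [4] and in Fan's adaptive Neyman test [5]. The new observation is that the plain maximum of the $S_k$ attains the sharp constant, and that summation by parts proves it.

## 2. Proof of Theorem 1

**Step 1: the level.** Under $f=0$, the variables $nY_j^2-1$ are independent with mean $0$ and variance $2$. Kolmogorov's maximal inequality gives
$$
E_0\phi_n^*\le \frac{\operatorname{Var}_0S_{\lfloor m\rfloor}}{t^2}\le\frac{2m}{t^2}=\alpha .
$$

**Step 2: summation by parts.** Fix $M>0$ and put
$$
N=\Big(\frac{(4\beta+1)M}{\rho}\Big)^{1/(2\beta)},\qquad w_j=\big(1-(j/N)^{2\beta}\big)_+ .
$$
Take $n$ so large that $c_n\ge(4\beta+1)M$. Since $\rho=c_nm^{-2\beta}$, this means $N\le m$. The weights are then nonincreasing, lie in $[0,1]$, and vanish for $j>m$. Hence, whenever $\phi_n^*=0$,
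$$
T:=\sum_j w_j(nY_j^2-1)=\sum_{k\le m}(w_k-w_{k+1})S_k\le w_1t\le t. \tag{3}
$$

**Step 3: two bounds on the weights.** Let $f\in\mathcal F(\rho,M)$. Since $w_j\ge1-(j/N)^{2\beta}$,
$$
n\sum_jw_jf_j^2\ \ge\ n\big(\rho-MN^{-2\beta}\big)=\frac{4\beta}{4\beta+1}\,n\rho=:\mu .
$$
By monotonicity,
$$
\sum_jw_j^2\ \le\ N\int_0^1(1-x^{2\beta})^2\,dx=\frac{8\beta^2N}{(2\beta+1)(4\beta+1)}=:V .
$$
These two numbers satisfy
$$
\frac{\mu^2}{V}=\frac{2(2\beta+1)}{4\beta+1}\cdot\frac{n^2\rho^2}{N}=A .
$$
Put $\delta=\mu/V$, so that $\delta\mu=\delta^2V=A$.

**Step 4: the Chernoff bound.** For $X\sim N(\theta,1)$ and $u\ge0$, a Gaussian integral gives
$$
\log Ee^{-u(X^2-1)/2}=\frac{u-\log(1+u)}2-\frac{u\theta^2}{2(1+u)}\le\frac{u^2}4-\frac{u\theta^2}{2(1+u)} .
$$
Apply this to the independent variables $X=\sqrt n\,Y_j$, with $u=\delta w_j\le\delta$. By (3), Markov's inequality and Step 3,
$$
\begin{aligned}
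\log P_f(\phi_n^*=0)&\le\frac{\delta t}2+\log E_fe^{-\delta T/2}\\
&\le\frac{\delta t}2+\frac{\delta^2V}4-\frac{\delta\mu}{2(1+\delta)}
\ \le\ -\frac A4\Big(1-2\delta-\frac{2t}\mu\Big).
\end{aligned}\tag{4}
$$
The right side does not depend on $f$. Since $n\rho=c_n\sqrt m$, condition (1) gives
$$
t/\mu\asymp1/c_n\to0,\qquad \delta\asymp n\rho^{1+1/(2\beta)}\to0 .
$$
Thus $\log\Psi(\phi_n^*,\rho_n,M)\le-(1-o(1))A/4$, which is (2). $\blacksquare$

## 3. The accompanying lower bounds

The proof of the main theorem is now complete. For completeness we also prove the two lower bounds that accompany it in [9], the second in a stronger form.

**Theorem 2.** *Let $\phi_n$ be any tests with $E_0\phi_n\le\alpha+o(1)$.*

*(a) Under (1), $\log\Psi(\phi_n,\rho_n,M)\ge-(1+o(1))A_n(M)/4$ for every $M>0$.*

*(b) Suppose that $c_n\to c\in(0,\infty]$ and $\rho_n=o(n^{-3\beta/(3\beta+1)})$. If $0<M_1<M_2$, the bound*
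$$
\Psi(\phi_n,\rho_n,M_i)\le(1+o(1))\,\Phi\Big(z_\alpha-\sqrt{A_n(M_i)/2}\Big) \tag{5}
$$
*cannot hold for both $i=1$ and $i=2$.*

Part (a) is due to Ermakov [2]. It shows that the constant in Theorem 1 is optimal.

For $c<\infty$, the condition on $\rho_n$ in (b) is automatic, and (b) is Theorem 1 of [9]. For $c=\infty$, the bound (5) is attainable when $M$ is known [2]. Remark 1 of [9] asks whether it can be attained adaptively, and (b) shows that it cannot.

We use Ingster's random-sign prior (see [8]), which is supported exactly on the alternative. For (b) we keep the idea of [9] of applying the Neyman–Pearson argument in a bivariate Gaussian limit. Below, $X_j=\sqrt n\,Y_j$, and all stochastic limits are under $P_0$. The numbers $N$ and $\delta$ are those of Section 2, and $a=\sqrt{A/2}$.

### The prior and its likelihood ratio

In both parts, $\delta\to0$ and $A$ is bounded away from $0$. Since $A\asymp\delta^2N$, we have $1/N=O(\delta^2)$.

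For $K>1$ put $u_j=(1-(j/K)^{2\beta})_+$. For each fixed $p\ge0$,
$$
\sum_{j\le K}(j/K)^p=\frac K{p+1}+O(1). \tag{6}
$$
The function $g(K)=\sum_jj^{2\beta}u_j\big/\sum_ju_j$ is continuous, with $g(2)=1$ and $g(K)\le K^{2\beta}$. By (6),
$$
g(K)=\frac{K^{2\beta}}{4\beta+1}\big(1+O(1/K)\big).
$$
For large $n$ we may therefore choose $K$ with $g(K)=M/\rho$, and then $K=N(1+O(1/N))$. Put $v_j=n\rho\,u_j/\sum_lu_l$. By (6) again,
$$
\max_jv_j=O(\delta),\qquad \sum_jv_j^2=A\big(1+O(1/N)\big). \tag{7}
$$

Every sequence $f_j=\pm\sqrt{v_j/n}$ has $\sum f_j^2=\rho$ and $\sum j^{2\beta}f_j^2=M$. Averaging over independent fair signs gives
$$
\Psi(\phi_n,\rho_n,M)\ge E_0\big[(1-\phi_n)L\big],\qquad L=\prod_je^{-v_j/2}\cosh\big(\sqrt{v_j}\,X_j\big). \tag{8}
$$
The expansion $\log\cosh x=x^2/2-x^4/12+O(x^6)$ holds uniformly on $\mathbb R$. Hence
$$
\log L=aZ-\frac1{12}\sum_jv_j^2X_j^4+O\Big(\sum_jv_j^3X_j^6\Big),
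\qquad Z=\frac1{2a}\sum_jv_j(X_j^2-1).
$$
By (7), the quantity $\frac1{12}\sum v_j^2X_j^4$ has mean $a^2/2+O(A/N)$ and variance $O(\delta^2A)$. The sum $\sum v_j^3X_j^6$ has mean $O(\delta A)$. Consequently
$$
\log L=aZ-a^2/2+O_P(\delta A),\qquad E_0Z=0,\qquad \operatorname{Var}_0Z\to1. \tag{9}
$$

### Proof of (a)

Here $A\to\infty$ and $\delta\to0$, so (9) gives $A^{-1}\log L\to-1/4$ in probability. By (8), for every $\varepsilon>0$,
$$
\Psi(\phi_n,\rho_n,M)\ge e^{-(1+\varepsilon)A/4}\big(1-\alpha-o(1)\big).
$$
This proves (a). $\blacksquare$

### Proof of (b)

Write $z=z_\alpha$, and let $L_i,Z_i,a_i$ correspond to $M_i$. Define $W_i$ by $L_i=\exp(a_iW_i-a_i^2/2)$. Since $\delta A\asymp n^3\rho^{3+1/\beta}\to0$, (9) gives $W_i=Z_i+o_P(1)$.

By Riemann sums,
$$
\operatorname{Cov}_0(Z_1,Z_2)\to r=\frac{\langle h_1,h_2\rangle}{\|h_1\|\,\|h_2\|},
\qquad h_i(x)=\big(1-x^{2\beta}/M_i\big)_+\in L^2(0,\infty).
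$$
The functions $h_1,h_2$ are nonnegative and not proportional, so $0\le r<1$. The coefficients of $Z_1$ and $Z_2$ tend to $0$ uniformly, by (7). The Lindeberg central limit theorem [6] therefore gives $(W_1,W_2)\Rightarrow(G_1,G_2)$, a Gaussian pair with standard margins and correlation $r$.

By tightness, pass to a subsequence along which
$$
(\phi_n,W_1,W_2)\Rightarrow(\phi,G_1,G_2).
$$
Then $0\le\phi\le1$ and $E\phi\le\alpha$.

We claim that (5) forces $\phi=1$ almost surely on $\{G_i>z\}$. Drop the index $i$. Combining (5), (8) and the identity $\Phi(z-a)=E[\mathbf 1\{G\le z\}e^{aG-a^2/2}]$, we get
$$
E_0\big[(1-\phi_n)e^{a(W-z)}\big]\le(1+o(1))\,E\big[\mathbf 1\{G\le z\}e^{a(G-z)}\big]. \tag{10}
$$

*Case $c=\infty$.* Here $a\to\infty$, while the right side of (10) is at most $1+o(1)$. Since $e^{ax}\ge ax_+$, we get $E_0[(1-\phi_n)(W-z)_+]\to0$. Fatou's lemma gives $E[(1-\phi)(G-z)_+]=0$, which proves the claim.

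*Case $c<\infty$.* Here $a\to b\in(0,\infty)$. Apply Fatou's lemma to (10), and subtract the inequality $E(1-\phi)\ge P(G\le z)$. The result is
$$
E\big[(\mathbf 1\{G>z\}-\phi)\,(e^{b(G-z)}-1)\big]\le0 .
$$
The integrand is nonnegative, so $\phi=\mathbf 1\{G>z\}$ almost surely. This again proves the claim.

If (5) held for both $i$, we would have
$$
\alpha\ge E\phi\ge P(G_1>z\text{ or }G_2>z)>\alpha,
$$
where the last inequality holds because $r<1$. This contradiction proves (b). $\blacksquare$
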